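\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\H{\mathcal{H}}
\def\E{\mathsf{E}}
\def\K{\mathsf{K}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\yy{\boldsymbol{y}}
\def\zz{\boldsymbol{z}}
\def\KG{\operatorname{KG}}
\def\SG{\operatorname{SG}}
\def\cd{\operatorname{cd}}
\def\rk{\operatorname{rk}}
\def\var{\operatorname{var}}
\def\sgn{\operatorname{sgn}}
\def\minrk{\operatorname{minrk}}
\def\sdiff{\mathbin{\triangle}}

\title{Heterochromatic paths in the hypercube\\ and arbitrary colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the vertices of the $n$-dimensional hypercube are labeled so that each label class has diameter at most $D$, then some monotone path of length $n-D$ carries pairwise distinct labels. This is sharp for all $n$ and $D$. It follows that in every proper coloring of the Kneser graph $\KG(n,k)$, with any number of colors, one can grow a set from size $k$ to size $n-k$ so that each added element brings a new color. We use this to determine exactly which complete multipartite graphs have a heterochromatic copy in every proper coloring of $\KG(n,k)$. We also show that Dol'nikov's bound holds without loss for the rank of any matroid over which a graph has an independent representation, where the known topological arguments give half of it. The proof replaces the antipodal action by the action of a cyclic group of large prime order.
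\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since Lov\'asz~\cite{Lo78} computed the chromatic number of Kneser graphs, topological lower bounds on the chromatic number have been refined into statements about the way the colors are arranged. A subgraph of a colored graph is \emph{heterochromatic} if no two of its vertices have the same color. Three refinements are classical. The \emph{zig-zag theorem} of Simonyi and Tardos~\cite{SiTa06} finds a heterochromatic $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ in every proper coloring of a graph for which the topological bound is $t$. Their \emph{colorful $K_{\ell,m}$ theorem}~\cite{SiTa07} finds a heterochromatic $K_{\ell,m}$ for all $\ell+m=t$, and Chen's \emph{alternative Kneser coloring lemma}~\cite{Ch11} finds a still richer pattern in Kneser graphs. Alishahi, Hajiabolhassan, and Meunier~\cite{AlHaMe17} strengthened all three results; see also~\cite{SiTaZs13}.

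The last two results apply only to colorings that use exactly $t$ colors. When more colors are allowed, the zig-zag theorem guarantees about $t/2$ of them on each side, and for some Schrijver graphs no more can be guaranteed~\cite{SiTa06}. Hence no argument that uses only the coindex or the cross-index of the usual complexes can do better. Our purpose is to show that this loss of a factor $2$ disappears for Kneser graphs, and more generally whenever $t$ is the bound given by the $2$-colorability defect.\\

Everything rests on a theorem about the hypercube. We identify the vertices of the $n$-dimensional hypercube with the subsets of $[n]$, so that the distance between $S$ and $T$ is $|S\sdiff T|$. A \emph{monotone path of length $t$} is a sequence $S_0\subset S_1\subset\cdots\subset S_t$ in which each set has one more element than the previous one.

\begin{theorem}\label{thm:cube}
Let $0\leq D\leq n$ be integers. Label the subsets of $[n]$ so that $|S\sdiff T|\leq D$ whenever $S$ and $T$ have the same label. Then there is a monotone path of length $n-D$ whose $n-D+1$ sets have pairwise distinct labels.
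\end{theorem}

The number of labels is unrestricted. The labeling $S\mapsto S\cap[n-D]$ shows that the length $n-D$ cannot be improved. Theorem~\ref{thm:cube} is proved in Section~\ref{sec:cube}, where we also derive from it a sharp Ramsey-type statement for red--blue colorings of the edges of the hypercube.\\

Throughout, a hypergraph $\H$ is finite and its edges are nonempty. The \emph{general Kneser graph} $\KG(\H)$ has one vertex for each edge of $\H$, and disjoint edges are adjacent. A set of vertices of $\H$ is \emph{edge-free} if it contains no edge. The \emph{$2$-colorability defect} of $\H$ is
\begin{equation}\label{eq:cd}
\cd_2(\H)=|V(\H)|-\max\big\{|A|+|B|:\ A\text{ and }B\text{ are disjoint and edge-free}\big\},
\end{equation}
and Dol'nikov's theorem~\cite{Do88} states that $\chi(\KG(\H))\geq\cd_2(\H)$. For $n\geq 2k$, the hypergraph of all $k$-subsets of $[n]$ has defect $n-2k+2$. Its general Kneser graph is the Kneser graph $\KG(n,k)$, whose chromatic number is $n-2k+2$ as well. Given a coloring of $\KG(\H)$, we say that a color \emph{appears in} $S\subseteq V(\H)$ if some edge contained in $S$ has this color.

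In Section~\ref{sec:kneser} we prove a colorful theorem for all general Kneser graphs (Theorem~\ref{thm:chain}). For $\KG(n,k)$ it reads as follows.

\begin{corollary}\label{cor:flag}
Let $n\geq 2k\geq 2$. For every proper coloring of $\KG(n,k)$, there are sets $S_k\subset S_{k+1}\subset\cdots\subset S_{n-k}\subset[n]$ with $|S_i|=i$ such that, for $k<i\leq n-k$, some color appears in $S_i$ but not in $S_{i-1}$.
\end{corollary}

Because it controls the sizes of the sets, this statement can be iterated. We obtain in this way the full list of unavoidable heterochromatic complete multipartite subgraphs of a Kneser graph.

\begin{corollary}\label{cor:multi}
Let $n\geq 2k\geq 2$, let $r\geq 2$, and let $\ell_1,\ldots,\ell_r$ be positive integers. Every proper coloring of $\KG(n,k)$ contains a heterochromatic $K_{\ell_1,\ldots,\ell_r}$ if and only if
$$\ell_1+\cdots+\ell_r\leq n-r(k-1).$$
\end{corollary}

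Section~\ref{sec:rank} deals with parameters that lie below the chromatic number, such as the local chromatic number and the minrank. Alishahi and Meunier~\cite{AlMe21} treated them together by means of \emph{independent representations} over matroids, and proved the lower bound $\lceil t/2\rceil+1$ on the rank of the matroid. We prove the lower bound $t$ when $t=\cd_2(\H)$. These parameters are thereby determined for every hypergraph with $\chi(\KG(\H))=\cd_2(\H)$, the class studied in~\cite{AlHaMe17}. Section~\ref{sec:limits} describes the limits of our results.\\

To prove Theorem~\ref{thm:cube} we do not look at pairs of opposite faces. We look at cyclic sequences of $p$ faces, where $p$ is a large prime, and we only ask that consecutive faces be far apart \emph{on average}. Large primes and cyclically arranged faces were proposed for Tverberg-type problems by Frick and Sober\'on~\cite{FrSo20}. The $\Z_p$-index of spaces of periodic sequences with distant consecutive terms has been studied in topological dynamics~\cite{ShTs21,TsTsYo22}. These works suggested our approach, but we use none of their results. The standard facts that we do use are collected in Section~\ref{sec:tools}; see~\cite{Ha02,Ma03} for background.

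\section{Topological tools}\label{sec:tools}

In this section and the next one, $p$ is an odd prime, $\omega$ is a generator of $\Z_p$, and all chains have coefficients in $\F_p$.

\subsection{Free $\Z_p$-complexes}\label{subsec:complexes}

A \emph{free $\Z_p$-complex} is a CW complex $\X$ with an action of $\Z_p$ that permutes the cells and such that $\omega$ maps no cell to itself. Its cellular chain complex $C(\X)$ consists of free $\F_p[\Z_p]$-modules. A \emph{$\Z_p$-map} is a continuous equivariant map. A \emph{$\Z_p$-chain map} is an equivariant chain map that preserves the augmentation.

Let $\E$ be the infinite-dimensional sphere with its usual structure of a free $\Z_p$-complex \cite[Example~2.43]{Ha02}. It is contractible, its cells of dimension $i$ are $e_i,\omega e_i,\ldots,\omega^{p-1}e_i$, and for $i\geq 1$ we have
\begin{equation}\label{eq:boundary}
\partial e_i=\theta_ie_{i-1},\qquad\text{where}\quad\theta_i=\begin{cases}\omega-1&\text{if $i$ is odd,}\\ 1+\omega+\cdots+\omega^{p-1}&\text{if $i$ is even.}\end{cases}
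\end{equation}
We write $\E^m$ for its $m$-skeleton, which is $(m-1)$-connected. We need two standard facts.
\begin{itemize}
\item There is a $\Z_p$-map from $\E^m$ to any $(m-1)$-connected space on which $\Z_p$ acts. It is built one orbit of cells at a time.
\item A $\Z_p$-map from $\E^m$ to a free $\Z_p$-complex $\X$ is equivariantly homotopic to a cellular one, and hence yields a $\Z_p$-chain map $C(\E^m)\to C(\X)$.
\end{itemize}

\subsection{Dold's theorem for chain maps}

The next lemma is a form of Dold's theorem~\cite{Do83}. Arguments of this kind at the level of chains were used for Kneser colorings by Ziegler~\cite{Zi02}, and for the hypercube by Wu and Yang~\cite{WuYa26}.

\begin{lemma}\label{lem:dold}
Let $m\geq 1$, let $\Y$ be a free $\Z_p$-complex, and let $f\colon C(\E^m)\to C(\Y)$ be a $\Z_p$-chain map. Then $f(e_m)\neq 0$.
\end{lemma}

\begin{proof}
The complexes $C(\Y)$ and $C(\E^m)$ are free and $C(\E)$ is acyclic. By the comparison lemma of homological algebra \cite[Lemma~I.7.4]{Br82}, there is a $\Z_p$-chain map $g\colon C(\Y)\to C(\E)$, and there is an equivariant chain homotopy $h$ between $g\circ f$ and the inclusion of $C(\E^m)$ in $C(\E)$. Thus
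$$g(f(e_m))=e_m+\partial h(e_m)+\theta_m\,h(e_{m-1}).$$
For a chain $c\in C_m(\E)$, let $s(c)\in\F_p$ be the sum of its coefficients in the basis $(\omega^je_m)_j$. The coefficients of each $\theta_i$ add up to $0$ in $\F_p$, so by~\eqref{eq:boundary} the map $s$ vanishes on the last two terms. Therefore $s(g(f(e_m)))=1$.
\end{proof}

\subsection{Sign changes}

We index the coordinates of $\R^p$ by the integers modulo $p$, and let $\Z_p$ act by cyclic shifts. The number of \emph{sign changes} of $\yy\in\R^p$ is counted around the cycle, after the zero entries have been deleted. It is always even.

Put $q=(p-1)/2$. For $0\leq a\leq q$, let $V_a$ be the space of all $\yy\in\R^p$ such that
$$\sum_jy_j\,P(2\pi j/p)=0$$
for every real trigonometric polynomial $P$ of degree at most $q-a$. By the orthogonality of the characters of $\Z_p$, these are $2(q-a)+1$ independent conditions. Hence $\{0\}=V_0\subset V_1\subset\cdots\subset V_q$ and $\dim V_a=2a$. Each $V_a$ is invariant under $\Z_p$. The following is the discrete form of the Sturm--Hurwitz theorem.

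\begin{lemma}\label{lem:sturm}
Every nonzero $\yy\in V_a$ has at least $p+1-2a$ sign changes.
\end{lemma}

\begin{proof}
Suppose that $\yy$ has $2b$ sign changes, and place $y_j$ at the point $2\pi j/p$ of the circle. Choose points $\tau_1,\ldots,\tau_{2b}$, one inside each arc that joins two consecutive nonzero entries of opposite signs. Then $P(\tau)=\prod_{i=1}^{2b}\sin\frac{\tau-\tau_i}{2}$ is a trigonometric polynomial of degree $b$ that vanishes only at the $\tau_i$ and changes sign at each of them. The numbers $y_jP(2\pi j/p)$ with $y_j\neq 0$ are therefore all positive or all negative. Since $\yy\in V_a$, this forces $b\geq q-a+1$, that is, $2b\geq p+1-2a$.
\end{proof}

\section{A heterochromatic path in the hypercube}\label{sec:cube}

\subsection{Cyclic sequences with large variation}

Let $\K=([0,1]^n)^p$. This is a cube, which we regard as a CW complex whose cells are its faces. The group $\Z_p$ acts on it by shifting the $p$ factors cyclically. A point of $\K$ is an $n\times p$ matrix, and a vertex of $\K$ is a cyclic sequence $(S_1,\ldots,S_p)$ of subsets of $[n]$. The \emph{variation} of this vertex is
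$$\sum_{j=1}^p|S_j\sdiff S_{j+1}|,\qquad\text{where }S_{p+1}=S_1.$$

For a row $\zz\in[0,1]^p$, delete all entries other than $0$ and $1$, and let $\var(\zz)$ be the number of changes of value around the cycle that remains (it is $0$ if nothing remains). For a point $Z$ of $\K$, let $\var(Z)$ be the sum of these numbers over its $n$ rows. Inserting entries into a cyclic sequence never decreases its number of changes. Hence
\begin{equation}\label{eq:face}
\text{every vertex of the smallest face of $\K$ containing $Z$ has variation at least $\var(Z)$.}
\end{equation}

Since $p$ is odd, the largest possible variation is $n(p-1)$. The next lemma is the main step of the proof. It says that each unit of variation that we give up buys one dimension.

\begin{lemma}\label{lem:source}
For every $m\geq 1$, there is a $\Z_p$-map $\varphi\colon\E^m\to\K$ such that
$$\var(\varphi(x))\geq n(p-1)-m\qquad\text{for all }x\in\E^m.$$
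\end{lemma}

\begin{proof}
Let $\Sigma_a$ be the unit sphere of $V_a$, so that $\Sigma_0=\varnothing$, and let $B$ be the closed unit ball of $V_q$, which has dimension $p-1$. Define a $\Z_p$-invariant function $\mu$ on $B$ by
$$\mu(\yy)=\begin{cases}2a-2&\text{if }\yy\in\Sigma_a\setminus\Sigma_{a-1},\text{ where }1\leq a\leq q,\\ p-1&\text{if }\yy\in B\setminus\Sigma_q.\end{cases}$$

We first construct a $\Z_p$-map $\gamma\colon B\to[0,1]^p$ such that
\begin{equation}\label{eq:row}
\var(\gamma(\yy))\geq p-1-\mu(\yy)\qquad\text{for all }\yy\in B.
\end{equation}
By Lemma~\ref{lem:sturm}, each $\yy\in\Sigma_a$ has $p+1-2a$ nonzero entries whose signs alternate around the cycle. In a neighborhood of $\yy$, these entries keep their signs and stay bounded away from $0$. By compactness, there is $\delta>0$ such that, for every $a$, every $\yy\in\Sigma_a$ has $p+1-2a$ entries of absolute value at least $\delta$ with alternating signs. Define $\gamma$ coordinatewise by
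$$\gamma(\yy)_j=\max\Big(0,\ \min\Big(1,\ \frac12+\frac{y_j}{2\delta}\Big)\Big).$$
This map is continuous and equivariant. It sends entries at least $\delta$ to $1$ and entries at most $-\delta$ to $0$. So $\var(\gamma(\yy))\geq p+1-2a=p-1-(2a-2)$ on $\Sigma_a$, which gives~\eqref{eq:row} on $\Sigma_q$. In the interior of $B$, the right-hand side of~\eqref{eq:row} is $0$.

Next, we give $B$ a cell structure, which need not be invariant. Refine $V_0\subset\cdots\subset V_q$ to a complete flag of linear subspaces. The unit spheres of these subspaces cut $\Sigma_q$ into two open hemispheres of each dimension $0,1,\ldots,p-2$, and the interior of $B$ is one more cell, of dimension $p-1$. The set $\Sigma_a\setminus\Sigma_{a-1}$ is the union of the cells of dimensions $2a-2$ and $2a-1$. Thus $\mu$ is constant on each open cell, it is at most the dimension of that cell, and it does not increase when we pass from a cell to its boundary. It follows that
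$$W=\big\{(\yy_1,\ldots,\yy_n)\in B^n:\ \mu(\yy_1)+\cdots+\mu(\yy_n)\leq m\big\}$$
is a subcomplex of the product complex $B^n$ and contains its $m$-skeleton. Since $B^n$ is contractible, $W$ is $(m-1)$-connected.

The space $W$ is invariant under the diagonal action of $\Z_p$, because $\mu$ is invariant. So there is a $\Z_p$-map $\E^m\to W$. Let $\varphi$ be its composition with the $\Z_p$-map that sends $(\yy_1,\ldots,\yy_n)$ to the matrix with rows $\gamma(\yy_1),\ldots,\gamma(\yy_n)$. Adding up~\eqref{eq:row} over the rows gives the required inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $\lambda$ be the labeling and put $t=n-D$. We may assume that $t\geq 1$. Suppose that every monotone path of length $t$ has a repeated label. The same is then true of all longer monotone paths. Choose a prime $p>n+1$, which is necessarily odd, and set
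$$m=p(t-1)+1.$$
We shall build a $\Z_p$-chain map that contradicts Lemma~\ref{lem:dold}.

\smallskip
\noindent\textbf{The complex $\X$.} Let $\X$ be the subcomplex of $\K$ formed by the faces all of whose vertices have variation greater than $pD$. It is invariant under $\Z_p$. A face mapped to itself by $\omega$ has the form $F\times\cdots\times F$, and thus has a vertex of variation $0$. Hence $\X$ is a free $\Z_p$-complex. We have
$$n(p-1)-m=pD+(p-n-1)>pD.$$
By~\eqref{eq:face}, the map $\varphi$ of Lemma~\ref{lem:source} takes its values in $\X$. It yields a $\Z_p$-chain map
$$\varphi_\#\colon C(\E^m)\longrightarrow C(\X).$$

\smallskip
\noindent\textbf{The chain map given by the labels.} Let $\Delta$ be the simplex whose vertices are the labels. The cube $[0,1]^n$ has a standard triangulation whose simplices are the chains of subsets of $[n]$, and $\lambda$ is a simplicial map from this triangulation to $\Delta$. Composing the subdivision chain map with the chain map induced by $\lambda$ on oriented simplices, we get an augmentation-preserving chain map
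$$\alpha\colon C([0,1]^n)\longrightarrow C(\Delta).$$
Explicitly, let $F$ be the $d$-dimensional face whose vertices are the sets between $S$ and $S\cup\{i_1,\ldots,i_d\}$, where $i_1<\cdots<i_d$. Then
$$\alpha(F)=\sum_{\pi}\sgn(\pi)\,\big[\lambda(S),\ \lambda(S\cup\{i_{\pi(1)}\}),\ \ldots,\ \lambda(S\cup\{i_{\pi(1)},\ldots,i_{\pi(d)}\})\big],$$
where $\pi$ ranges over the permutations of $[d]$, and a bracket with a repeated label is $0$. Each bracket lists the labels along a monotone path of length $d$ in $F$. Therefore:
\begin{itemize}
\item[(a)] every vertex of a simplex occurring in $\alpha(F)$ is the label of a vertex of $F$;
\item[(b)] $\alpha(F)=0$ whenever $\dim F\geq t$.
\end{itemize}

The cellular chain complexes of the products $\K$ and $\Delta^p=\Delta\times\cdots\times\Delta$ are the $p$th tensor powers of $C([0,1]^n)$ and $C(\Delta)$. On both, $\omega$ acts by shifting the tensor factors, with a sign that depends only on their degrees. Since $\alpha$ preserves degrees, the map
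$$\alpha^{\otimes p}\colon C(\K)\longrightarrow C(\Delta^p),\qquad F_1\times\cdots\times F_p\longmapsto\alpha(F_1)\otimes\cdots\otimes\alpha(F_p),$$
is a $\Z_p$-chain map. A face of $\K$ of dimension $m>p(t-1)$ has a factor of dimension at least $t$. By (b), the map $\alpha^{\otimes p}$ vanishes in degree $m$.

\smallskip
\noindent\textbf{The complex $\Y$.} Let $\Y$ be the subcomplex of $\Delta^p$ formed by the cells $\sigma_1\times\cdots\times\sigma_p$ such that no label belongs to all the $\sigma_j$. It is invariant and contains no cell $\sigma\times\cdots\times\sigma$, so it is a free $\Z_p$-complex.

We claim that $\alpha^{\otimes p}$ maps $C(\X)$ into $C(\Y)$. Let $F_1\times\cdots\times F_p$ be a face of $\X$, and suppose that its image involves a cell $\sigma_1\times\cdots\times\sigma_p$ whose factors share a label. By (a), each $F_j$ has a vertex $S_j$ with this label. The hypothesis on $\lambda$ gives $|S_j\sdiff S_{j+1}|\leq D$ for all $j$. So $(S_1,\ldots,S_p)$ is a vertex of $\X$ of variation at most $pD$, which is impossible. This proves the claim.

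Thus $f=\alpha^{\otimes p}\circ\varphi_\#$ is a $\Z_p$-chain map from $C(\E^m)$ to $C(\Y)$ with $f(e_m)=0$. This contradicts Lemma~\ref{lem:dold}.
\end{proof}

\subsection{Red--blue colorings of the hypercube}

Color each edge of the $n$-dimensional hypercube red or blue. Feder and Subi~\cite{FeSu13} showed that some monochromatic path joins two vertices at distance at least $n/2$. Leader and Long~\cite{LeLo14} showed that this path can be taken to be a \emph{geodesic}, that is, a shortest path of the hypercube. Theorem~\ref{thm:cube} gives a sharp trade-off between the two colors, in which the blue path is even monotone.

\begin{corollary}\label{cor:redblue}
Let $D$ be the largest distance between two vertices joined by a red path. Then there is a blue monotone path of length $n-D$. In particular, if every monotone path of length $n$ has at least $s$ red edges, then some red path joins two vertices at distance at least $s$.
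\end{corollary}

\begin{proof}
Label each vertex by its connected component in the spanning subgraph of red edges, and apply Theorem~\ref{thm:cube}. An edge whose ends have distinct labels is blue. For the second assertion, extend the blue path to a monotone path of length $n$. The extension has at most $D$ red edges, so $s\leq D$.
\end{proof}

Both assertions are tight when the red edges are those in $D$ fixed directions.

\subsection*{Remark}
Lemma~\ref{lem:source} also gives a continuous counterpart of Theorem~\ref{thm:cube}. Coordinate projections show that it is sharp for $d\leq n$.

\begin{proposition}
Every continuous map $\psi$ from $[0,1]^n$ to a finite simplicial complex $\mathsf{L}$ of dimension $d$ identifies two points at $\ell_1$-distance at least $n-d$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:source} with $m=pd+1$, and compose $\varphi$ with $\psi\times\cdots\times\psi\colon\K\to\mathsf{L}^p$. The space $\E^m$ is $pd$-connected, while the complement of the diagonal in $\mathsf{L}^p$ is a free $\Z_p$-space of dimension at most $pd$. By Dold's theorem~\cite{Do83}, there is no $\Z_p$-map from the former to the latter. So some matrix $Z$ in the image of $\varphi$ has all its columns $Z_1,\ldots,Z_p$ in one fiber of $\psi$. By the triangle inequality, $\sum_j\|Z_j-Z_{j+1}\|_1\geq\var(Z)\geq p(n-d)-n-1$. Two consecutive columns are thus at distance at least $n-d-(n+1)/p$. Let $p$ tend to infinity and use compactness.
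\end{proof}

\section{Colorful chains in general Kneser graphs}\label{sec:kneser}

\subsection{The general statement}

Let $\H$ be a hypergraph with vertex set $V$. A map $U$ from the subsets of $V$ to a poset is \emph{separating} if it is order-preserving and if
$$U(e)\not\leq U(V\setminus e)\qquad\text{for every edge $e$ of $\H$.}$$
The basic example comes from a proper coloring of $\KG(\H)$: let $U(S)$ be the set of colors that appear in $S$, and order the sets of colors by inclusion. The color of $e$ appears in $e$ and not in $V\setminus e$.

\begin{lemma}\label{lem:sep}
If $U$ is separating and $U(S)=U(T)$, then $|S\sdiff T|\leq|V|-\cd_2(\H)$.
\end{lemma}

\begin{proof}
An edge $e\subseteq S\setminus T$ would give $U(e)\leq U(S)=U(T)\leq U(V\setminus e)$. So $S\setminus T$ is edge-free, and by symmetry so is $T\setminus S$. Now apply~\eqref{eq:cd}.
\end{proof}

\begin{theorem}\label{thm:chain}
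Let $\H$ be a hypergraph with vertex set $V$ and with $t=\cd_2(\H)\geq 2$, and let $U$ be a separating map. Then there is a monotone path $S_1\subset\cdots\subset S_{t-1}$ of subsets of $V$ such that each of $S_1$ and $V\setminus S_{t-1}$ contains an edge, and
$$U(S_1)<U(S_2)<\cdots<U(S_{t-1}).$$
\end{theorem}

\begin{proof}
Take two new symbols $\bot$ and $\top$, and define
$$\lambda(S)=\begin{cases}\bot&\text{if $S$ is edge-free,}\\ \top&\text{if $V\setminus S$ is edge-free,}\\ U(S)&\text{otherwise.}\end{cases}$$
The first two cases exclude each other, because $t>0$. If $S$ and $T$ are both labeled $\bot$, or both labeled $\top$, then $S\setminus T$ and $T\setminus S$ are edge-free. Together with~\eqref{eq:cd} and Lemma~\ref{lem:sep}, this shows that any two sets with the same label are at distance at most $|V|-t$.

Theorem~\ref{thm:cube} provides a monotone path $S_0\subset\cdots\subset S_t$ with pairwise distinct labels. A subset of a set labeled $\bot$ is labeled $\bot$, so only $S_0$ can have this label. Likewise, only $S_t$ can be labeled $\top$. Hence $S_1$ and $V\setminus S_{t-1}$ contain edges, and $U(S_1),\ldots,U(S_{t-1})$ are pairwise distinct. They increase because $U$ is order-preserving.
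\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
Apply Theorem~\ref{thm:chain} to the basic example, with $t=n-2k+2$. The path consists of $n-2k+1$ sets, the first of size at least $k$ and the last of size at most $n-k$. Their sizes are therefore exactly $k,k+1,\ldots,n-k$.
\end{proof}

\subsection{Complete bipartite subgraphs}\label{subsec:bip}

Following~\cite{AlMe21}, an \emph{independent representation} of a graph over a matroid $M$ assigns an element $x_v$ of $M$ to each vertex $v$, in such a way that $x_v$ is not in the span of the elements assigned to the neighbors of $v$. Proper colorings are the independent representations over free matroids.

Given an independent representation of $\KG(\H)$, let $U(S)$ be the flat spanned by the elements $x_e$ with $e\subseteq S$. Since $x_e$ lies in $U(e)$ and not in $U(V\setminus e)$, the map $U$ is separating.

\begin{theorem}\label{thm:bip}
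Consider an independent representation of $\KG(\H)$ over a matroid, and let $\ell$ and $m$ be positive integers with $\ell+m\leq\cd_2(\H)$. Then $\KG(\H)$ contains a copy of $K_{\ell,m}$ whose two sides are assigned independent sets of sizes $\ell$ and $m$. In particular, every proper coloring of $\KG(\H)$ contains a heterochromatic $K_{\ell,m}$.
\end{theorem}

The case $|\ell-m|\leq 1$ follows from~\cite[Theorem~1]{AlMe21}.

\begin{proof}
It suffices to find a set $S$ with $\rk U(S)\geq\ell$ and $\rk U(V\setminus S)\geq m$, since every edge contained in $S$ is disjoint from every edge contained in $V\setminus S$. Suppose that there is none, and define
$$\lambda(S)=\begin{cases}(-,\,U(S))&\text{if }\rk U(S)<\ell,\\ (+,\,U(V\setminus S))&\text{otherwise.}\end{cases}$$
In the second case, $\rk U(V\setminus S)<m$. Complementation preserves distances, so by Lemma~\ref{lem:sep} two sets with the same label are at distance at most $|V|-\cd_2(\H)$. By Theorem~\ref{thm:cube}, some monotone path carries $\cd_2(\H)+1>\ell+m$ distinct labels.

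On the other hand, along a monotone path the flats that occur with a given sign are nested, and nested flats of equal rank coincide. So the path carries at most $\ell$ labels with the sign $-$ and at most $m$ labels with the sign $+$, a contradiction.

For a proper coloring, the two sides of the resulting subgraph share no color. The subgraph is therefore heterochromatic.
\end{proof}

\subsection{Complete multipartite subgraphs}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Suppose that $\ell_1+\cdots+\ell_r\leq n-r(k-1)$, and fix a proper coloring. We use induction on $r$. The case $r=2$ is Theorem~\ref{thm:bip}. Let $r\geq 3$ and put $s=k-1+\ell_r$. Then
$$n-s\geq(r-1)(k-1)+\ell_1+\cdots+\ell_{r-1}\geq 2k.$$
In particular $k\leq s\leq n-k$, and Corollary~\ref{cor:flag} gives a set $S$ of size $s$ in which at least $s-k+1=\ell_r$ colors appear. Choose $\ell_r$ $k$-subsets of $S$ with distinct colors. By induction, the Kneser graph on $[n]\setminus S$ contains a heterochromatic $K_{\ell_1,\ldots,\ell_{r-1}}$. All its vertices are adjacent to all the chosen subsets of $S$, and so their colors differ from those of these subsets. Together they form a heterochromatic $K_{\ell_1,\ldots,\ell_r}$.

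Conversely, color each $k$-set by its smallest element. This coloring is proper. Consider a heterochromatic $K_{\ell_1,\ldots,\ell_r}$, and let $A_i$ be the union of the $k$-sets in its $i$th part. The sets $A_i$ are pairwise disjoint. Each $A_i$ contains $\ell_i$ distinct minima, and at least $k-1$ further elements that are larger than all of these. Hence $n\geq\sum_i(\ell_i+k-1)$.
\end{proof}

\section{Local chromatic number and minrank}\label{sec:rank}

\subsection{Dol'nikov's bound for matroids}

\begin{corollary}\label{cor:rank}
Let $\H$ be a hypergraph with at least one edge. In every independent representation of $\KG(\H)$ over a matroid $M$, there is a vertex whose closed neighborhood is assigned a set of rank at least $\cd_2(\H)$. In particular, $\rk M\geq\cd_2(\H)$.
\end{corollary}

\begin{proof}
Let $t=\cd_2(\H)$. No assigned element is a loop, so we may assume that $t\geq 2$. Apply Theorem~\ref{thm:chain} to the map $U$ of Section~\ref{subsec:bip}. Since $S_1$ contains an edge, $\rk U(S_1)\geq 1$, and hence $\rk U(S_{t-1})\geq t-1$. Let $e$ be an edge contained in $V\setminus S_{t-1}$. The span of the elements assigned to the neighbors of $e$ contains $U(S_{t-1})$, and it does not contain $x_e$.
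\end{proof}

\subsection{Hypergraphs for which Dol'nikov's bound is tight}

The \emph{local chromatic number} of a graph $G$ is the minimum, over all proper colorings, of the largest number of colors in a closed neighborhood~\cite{ErEtAl86}. An \emph{orthogonal representation} of $G$ over a field $\F$ assigns to each vertex a vector that is not orthogonal to itself, so that adjacent vertices get orthogonal vectors. The \emph{local orthogonality dimension} of $G$ over $\F$ is the minimum, over all such representations, of the largest dimension spanned by a closed neighborhood~\cite{AtHa21}. Finally, $\minrk_\F(\overline G)$ is the smallest rank of a matrix over $\F$, indexed by the vertices of $G$, that is nonzero on the diagonal and zero at all adjacent pairs. It equals the least $s$ for which $G$ has an independent representation over $\F^s$; see~\cite{AlMe21}.

Each of these three parameters is at most $\chi(G)$. Since proper colorings and orthogonal representations are independent representations, Corollary~\ref{cor:rank} has the following consequence.

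\begin{corollary}\label{cor:param}
Let $G=\KG(\H)$, where $\H$ has at least one edge, and let $\F$ be a field. The local chromatic number of $G$, its local orthogonality dimension over $\F$, and $\minrk_\F(\overline G)$ are all at least $\cd_2(\H)$. If $\chi(G)=\cd_2(\H)$, they are all equal to $\chi(G)$. For $G=\KG(n,k)$ with $n\geq 2k$, they are all equal to $n-2k+2$.
\end{corollary}

For $\KG(n,k)$ and $t=n-2k+2$, the papers~\cite{AlMe21,AtHa21,SiTa06} give the lower bound $\lceil t/2\rceil+1$ for these parameters. The local chromatic number was determined for $k=2$ by Simonyi and Tardos~\cite{SiTa06} and for $k=3$ by Attias and Haviv~\cite{AtHa21}. Daneshpajouh, Meunier, and Mizrahi~\cite{DaMeMi21} proved that it equals the chromatic number for all complements of line graphs.

\section{Limits of the method}\label{sec:limits}

\subsection{Other topological bounds}

The defect cannot be replaced in Theorem~\ref{thm:bip} or Corollary~\ref{cor:rank} by the coindex or cross-index bounds of~\cite{AlHaMe17}. For the Schrijver graph $\SG(n,k)$, these bounds equal $t=n-2k+2$. Yet its local chromatic number is only $\lceil t/2\rceil+1$ when $t\geq 3$ is odd and $n\geq 4t^2-7t$; see~\cite{SiTa06}. Corollary~\ref{cor:param} shows in turn that every hypergraph whose general Kneser graph is such a Schrijver graph has defect at most $\lceil t/2\rceil+1$.

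\subsection{Multicolorings}

A \emph{$b$-fold coloring} assigns $b$ colors to each vertex, with disjoint sets of colors on adjacent vertices. Stahl~\cite{St76} conjectured the least number of colors in a $b$-fold coloring of $\KG(n,k)$. His conjecture amounts to the statement that, for all $a\geq 0$, an $(ak+1)$-fold coloring needs at least $(a+1)n-2k+2$ colors; see~\cite{HeXu24}. We have not been able to prove it. It would follow if the red path in the second assertion of Corollary~\ref{cor:redblue} could always be taken to be a geodesic.

Indeed, suppose that there is an $(ak+1)$-fold coloring with at most $(a+1)n-2k+1$ colors. Along a monotone path from a $k$-set to an $(n-k)$-set, the number of colors that appear grows by at most $(a+1)(n-2k)-1$, so some step adds at most $a$ colors. Color red all steps between the sizes $k$ and $n-k$ that add at most $a$ colors, all edges between sets of size at most $k-1$, and all edges between sets of size at least $n-k+1$. Every monotone path of length $n$ then has at least $2k-1$ red edges.

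A red geodesic of length $2k-1$ would have to stay between the sizes $k$ and $n-k$, because the two other regions have diameter $2k-2$ and no red edge leaves them. Traversed in a suitable direction, it would remove at least $k$ elements of its initial set. All $ak+1$ colors of the set formed by the first $k$ of these would disappear during $k$ removals, each of which loses at most $a$ colors. This is impossible.

Our proof gives no control on the length of the red path, and we do not know whether the geodesic version is true.

\end{document}
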